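# An elementary proof of the Bertini theorem for terminal, canonical and klt threefolds in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Sato and Takagi on general hyperplane sections of threefolds in characteristic $p$. The klt case follows from one inequality between intersection numbers, and the canonical case from a first-order Taylor expansion. The klt statement is obtained for all $p\ge5$ and all boundaries with coefficients at least $2/p$. The bound $2/p$ is sharp.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$.

**Theorem.** *Let $X\subset\mathbb P^N_k$ be a normal quasi-projective threefold, and let $\Delta$ be an effective $\mathbb Q$-divisor such that $K_X+\Delta$ is $\mathbb Q$-Cartier. Let $H$ be a general hyperplane section of $X$.*

1. *If $(X,\Delta)$ is terminal, so is $(H,\Delta|_H)$.*
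2. *If $(X,\Delta)$ is canonical, so is $(H,\Delta|_H)$.*
3. *Suppose that $p\ge5$ and that every nonzero coefficient of $\Delta$ is at least $2/p$. If $(X,\Delta)$ is klt, so is $(H,\Delta|_H)$.*

**Previous results.** Sato and Takagi [ST] proved (1) and (2), and proved (3) for $p>5$ and standard coefficients $1-1/m$. A nonzero standard coefficient is at least $1/2$, so the statement above contains their Main Theorem.

Their proof of (2) invokes the Bertini theorem of Ishii and Reguera [IR], which rests on jet schemes and inversion of adjunction for Mather–Jacobian discrepancies. For (3), they show that klt surface pairs over imperfect fields are strongly $F$-regular. This uses the minimal model program for excellent surfaces, global $F$-regularity of log Fano curves, and $F$-adjunction. They then apply the Bertini theorem of Schwede and Zhang [SZ].

For $\Delta=0$ and $p\ge5$, Sato [Sa] later proved the klt case and also the log canonical case, which we do not treat. He uses the classification of dual graphs over imperfect fields. See [Xu, §3] for related statements. Kawakami and Sato [KS] use the same classification to characterize strongly $F$-regular surface singularities.

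**What is new.** The proof below uses no jet schemes, $F$-singularities, minimal model program or classification of dual graphs. Its inputs are the classical Bertini theorem and the textbook facts on surfaces listed in §2. The difficulty in the theorem is inseparability, and we handle it directly.

- In the klt case, inequality (3.1) shows that the degrees of the constant fields of adjacent exceptional curves differ by a factor of at most $4$. For $p\ge5$ this excludes inseparable extensions, and the same inequality controls the boundary.
- In the canonical case, inseparability means that some coefficient of the equation of $X$ is not a $p$-th power. Its derivative is then nonzero, and it contributes a term that makes $H$ a rational double point.

I have not found (3) in this generality in the literature. Section 6 shows that $2/p$ cannot be lowered, and that $p\ge5$ is necessary for standard coefficients.

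The reduction to codimension-two points and the treatment of $\Delta$ in (1) and (2) follow [ST]. The idea of seeking a resolution with smooth exceptional strata is in [Sa]. Lemmas 2 and 3 are classical, and we include their proofs.

## 2. Reduction to a curve

We first recall a fact about an effective $\mathbb Q$-divisor $\Theta$ on a smooth surface $S$:

$$\operatorname{mult}_s\Theta\le1\ \ (\text{resp.}<1)\quad\Longrightarrow\quad (S,\Theta)\text{ is canonical (resp. terminal) at }s.\tag{2.1}$$

Indeed, blowing up $s$ gives discrepancy $1-\operatorname{mult}_s\Theta$, and the multiplicities of the strict transform are no larger. Now induct on the number of blow-ups.

Put $\Sigma=\operatorname{Sing}X\cup\operatorname{Sing}(\operatorname{Supp}\Delta)$, a closed set of dimension at most one. By the classical Bertini theorem, $H$ and $H\cap\operatorname{Supp}\Delta$ are smooth outside $\Sigma$. Also, $H$ avoids any given finite set and meets the curves of $\Sigma$ transversally. Since $X$ is Cohen–Macaulay outside a finite set, $H$ is normal. Adjunction gives $K_H+\Delta|_H=(K_X+\Delta+H)|_H$.

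The coefficients of $\Delta$ are $<1$ in cases (1) and (3), and $\le1$ in case (2). For (1) and (2), this is seen by blowing up a general curve in a component. By (2.1), the theorem holds outside $\Sigma$.

We therefore fix an irreducible curve $C\subset\Sigma$, with generic point $\eta$, and study $H$ at the points $c\in H\cap C$. We may shrink $X$ around $\eta$, since this removes only finitely many points of $C$.

Let $(R,\mathfrak m)=\mathcal O_{X,\eta}$, with residue field $\kappa=k(C)$. For a resolution $\pi:Y\to\operatorname{Spec}R$ with exceptional curves $E_i$, write

$$K_Y+B=\pi^*(K_X+\Delta),\qquad B=\Delta_Y+\sum b_iE_i,$$

where $\Delta_Y$ is the strict transform. Intersection numbers and dimensions are taken over $\kappa$. We use the following facts about excellent normal surfaces, valid for any residue field.

- **(S1)** Repeatedly blowing up singular points and normalizing gives a resolution [L2]. There is a minimal resolution, on which $K_Y\cdot E_i\ge0$ for all $i$. A reduced divisor on a regular surface becomes simple normal crossing (snc) after finitely many blow-ups at singular points of its reduced total transform. See [Ko, 2.25].
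- **(S2)** The exceptional locus is connected. For an effective exceptional divisor $Z$ we have $(K_Y+Z)\cdot Z=-2\chi(\mathcal O_Z)$. An exceptional $\mathbb Q$-divisor $G$ with $G\cdot E_i\le0$ for all $i$ is effective. See [Ko, §10.1].
- **(S3)** If the pair is klt, then $H^1(Y,\mathcal O_Y)=0$ [Ko, 2.28].
- **(S4)** A proper integral Gorenstein curve over $\kappa$ with $H^0(\mathcal O)=\kappa$ and $H^1(\mathcal O)=0$ is a plane conic [Ko, 10.6].

On the minimal resolution $(K_Y+\Delta_Y)\cdot E_i\ge0$ for all $i$, so (S2) gives $b_i\ge0$.

The fibres of $\pi$ have dimension at most one, so $H^2$ of every coherent sheaf on $Y$ vanishes. In the klt case, (S3) therefore gives $H^1=0$ for every globally generated coherent sheaf. Let $Z$ be the scheme-theoretic closed fibre. Applying this to $\mathcal O_{E_i}$, $\mathcal O_Z$ and $\mathfrak m\mathcal O_Y$, and using $H^0(\mathfrak m\mathcal O_Y)=\mathfrak m$, we get

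$$H^1(\mathcal O_{E_i})=0,\qquad \chi(\mathcal O_Z)=1.\tag{2.2}$$

## 3. The klt case

**Lemma 1.** *Under the hypotheses of (3), there is a resolution $Y\to\operatorname{Spec}R$ on which $\Gamma=\sum E_i+\operatorname{Supp}\Delta_Y$ is snc, each $E_i$ is smooth over $\kappa$, and each double point of $\Gamma$ is separable over $\kappa$.*

*Proof.* Start with the minimal resolution $Y$ if $R$ is singular, and with the blow-up $Y$ of $\mathfrak m$ if $R$ is regular. Then blow up singular points of $\Gamma$ until it is snc.

The remaining assertions can be checked after base change to the strict henselization of $R$. This base change is a limit of étale maps. It commutes with the blow-ups and preserves regularity, the coefficients of $B$, nefness of $K_Y$, and the vanishing in (S3). So we may assume that $\kappa$ is separably closed. Every finite extension of $\kappa$ then has degree a power of $p$, and a point of degree less than $p$ is rational.

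*Claim. On the initial surface $Y$, the $E_i$ are smooth over $\kappa$, they meet each other only in rational points, and $\Delta_Y\cdot E_i<2$.*

If $R$ is regular, then $E_1=\mathbb P^1_\kappa$ and $\Delta_Y\cdot E_1=b_1+1<2$.

Suppose $R$ is singular. Take $0\ne h\in\mathfrak m$ and a small rational $\varepsilon>0$, and put $B'=B+\varepsilon\,\pi^*\operatorname{div}(h)$. This divisor is effective, its coefficient $\beta_i$ along $E_i$ satisfies $0<\beta_i<1$, and $(K_Y+B')\cdot E_i=0$. Let $r_i$ be the degree of the field $H^0(\mathcal O_{E_i})$ over $\kappa$. By (S2) and (2.2), $(K_Y+E_i)\cdot E_i=-2r_i$. Hence

$$(B'-\beta_iE_i)\cdot E_i=2\beta_ir_i-(1-\beta_i)\,K_Y\cdot E_i\ \le\ 2\beta_ir_i.\tag{3.1}$$

Suppose $i\ne j$ and $d=E_i\cdot E_j>0$. Then (3.1) gives $\beta_jd\le2\beta_ir_i$ and $\beta_id\le2\beta_jr_j$. Multiplying, we obtain

$$d^2\le4r_ir_j.$$

Since $\mathcal O_{E_i\cap E_j}$ is a vector space over $H^0(\mathcal O_{E_j})$, we have $d\ge r_j$. Thus $r_j\le4r_i$, and symmetrically $r_i\le4r_j$. Both numbers are powers of $p\ge5$, so they are equal. By connectedness, all the $r_i$ equal one number $r$.

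The sheaf $\mathcal O_Z$ has a finite filtration whose quotients are modules over the various $\mathcal O_{E_i}$. So $r$ divides $\chi(\mathcal O_Z)=1$, and $r=1$.

By (S4), each $E_i$ is now an integral conic over a separably closed field of odd characteristic, hence smooth. The bound $d\le2$ shows that the intersection points are rational. Finally, (3.1) gives $\Delta_Y\cdot E_i\le2\beta_i<2$. This proves the Claim.

Let $D$ be a component of $\Delta_Y$. Its coefficient is at least $2/p$, so $D\cdot E_i<p$ for all $i$. Each closed point of the normalization of $D$ lies over some $E_i$ and has degree at most $D\cdot E_i$, so it is rational. Therefore all closed points of $D$, and of its later strict transforms, are rational.

A singular point of $\Gamma$ lies on $\Delta_Y$ or on two exceptional curves, so it is rational. Blowing it up creates a copy of $\mathbb P^1_\kappa$. The exceptional curves remain smooth and still meet each other only in rational points. The lemma follows by induction. ∎

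*Proof of (3).* Spread out the resolution of Lemma 1 and shrink $X$. We obtain a log resolution $\pi:Y\to X$ that is an isomorphism outside the smooth curve $C$. Every stratum of $\Gamma$ lying over $C$ has smooth generic fibre, so after further shrinking it is smooth over $C$.

Let $h$ be a local equation of $H$ at $c$. It restricts to a uniformizer on $C$, so $\pi^*h$ has nonzero differential on each of these strata at every point over $c$. Thus $\Gamma+\pi^*H$ is snc near $\pi^{-1}(c)$. Over a neighbourhood of $c$, the surface $H'=\pi^*H$ is therefore a resolution of $H$. By adjunction,

$$K_{H'}+B|_{H'}=\pi^*(K_H+\Delta|_H).$$

The divisor $B|_{H'}$ has snc support, and its coefficients are coefficients of $B$, hence less than $1$. So $(H,\Delta|_H)$ is klt at $c$. ∎

## 4. Terminal and canonical pairs

### The equation of a hyperplane section

After shrinking, let $W\subset\mathbb P^N$ be a smooth affine variety containing $X$ as a closed subvariety. We may assume that $C=\operatorname{Spec}A$ has an étale coordinate $t$, and that the completion of $W$ along $C$ is $A[[x_1,\dots,x_n]]$. A prime denotes $d/dt$, applied to coefficients. Since $k$ is perfect, an element $a\in\kappa$ has $a'=0$ if and only if it is a $p$-th power.

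A hyperplane transversal to $C$ at $c$ has a formal equation

$$t-t(c)=\ell(x_1,\dots,x_n)+(\text{terms of higher order in the }x_j),$$

where $\ell$ is a linear form.

*For a general hyperplane, the pairs $(c,\ell)$ avoid any given proper closed subset of $C\times\mathbb A^n$.* Indeed, the pairs consisting of a point $c$ and a hyperplane transversal to $C$ at $c$ form an irreducible variety of dimension $N$. It surjects onto $C\times\mathbb A^n$, because every hyperplane in $T_cW$ is cut out by a hyperplane of $\mathbb P^N$. The preimage of a proper closed subset thus has dimension less than $N$, and cannot dominate the dual projective space.

Give the $x_j$ positive integer weights, and decompose $f\in A[[x_1,\dots,x_n]]$ by weight as $f=f_d+f_{d+1}+\cdots$. By Taylor's formula, the restriction of $f$ to the hyperplane is

$$g=f_d(c)+\bigl(f_{d+1}(c)+\ell_1\,f_d'(c)\bigr)+(\text{terms of weight}\ge d+2),\tag{4.1}$$

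where $\ell_1$ is the part of $\ell$ of weight one.

### Proof of (1), and reduction of (2) to double points

Suppose first that $R$ is regular. Blowing up $\eta$ shows that $\operatorname{mult}_\eta\Delta<1$ in case (1), and $\operatorname{mult}_\eta\Delta\le1$ in case (2). Apply (4.1) to the equations of the components of $\Delta$, with $W=X$ and all weights one. It gives $\operatorname{mult}_c(\Delta|_H)=\operatorname{mult}_\eta\Delta$, and we conclude by (2.1).

Suppose now that $R$ is singular. On the minimal resolution all $b_i\ge0$, so the pair is not terminal. This finishes (1). If the pair is canonical, then all $b_i=0$, so $K_Y\cdot E_i+\Delta_Y\cdot E_i=0$. Both terms are nonnegative, so $\Delta_Y$ meets no $E_i$. Hence $\Delta=0$ near $\eta$.

From now on, $R$ is singular and canonical, and $\Delta=0$.

**Lemma 2** (cf. [Ar], [L1]). *The ring $R$ is a hypersurface singularity of multiplicity two.*

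*Proof.* Take a resolution on which $\mathfrak m\mathcal O_Y=\mathcal O_Y(-Z)$ is invertible. Since $b_i\le0$ and $Z\cdot E_i\le0$, we have $K_Y\cdot Z\le0$. By (S2) and (2.2), $-Z^2=2+K_Y\cdot Z\le2$.

Two general elements $u,v\in\mathfrak m$ generate $\mathcal O_Y(-Z)$, because the closed fibre is a curve. The Koszul sequence

$$0\to\mathcal O_Y\to\mathcal O_Y(-Z)^{\oplus2}\to\mathcal O_Y(-2Z)\to0$$

and (S3) give $H^0(\mathcal O_Y(-2Z))=(u,v)\mathfrak m=\mathfrak m^2$. As $\mathcal O_Z(-Z)$ is globally generated,

$$\dim\mathfrak m/\mathfrak m^2\le h^0(\mathcal O_Z(-Z))=\chi(\mathcal O_Z(-Z))=1-Z^2\le3.$$

So $R$ is a hypersurface. Multiples of two linear forms do not span the quadrics in three variables. Hence $\mathfrak m^2=(u,v)\mathfrak m$ forces the equation of $R$ to have order two. ∎

We may therefore take $\dim W=4$. Then $X$ is defined along $C$ by some $f\in A[[x,y,z]]$ of order two.

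## 5. Double points

For a power series $g$ in $x,y,z$ of order at least two, let $P_i(g)$ be the sum of its terms of the types listed in row $i$.

| $i$ | monomials in $P_i$ | normal form | test | weights of $(x,y,z)$ |
|---|---|---|---|---|
| 1 | all of degree two | $z^2$ | not a square | $(1,1,1)$ |
| 2 | $x^3,\ x^2y,\ xy^2,\ y^3$ | $y^3$ | not a cube | $(1,1,2)$ |
| 3 | $z^2,\ x^2z,\ x^4$ | $z^2$ | not a square | $(1,2,2)$ |
| 4 | $x^3y,\ x^5$ | | not zero | $(1,2,3)$ |

Say that $g$ is *at stage $i$* if $P_j(g)$ equals the normal form for every $j<i$. Say that $g$ *passes test $i$* if it is at stage $i$ and $P_i(g)$ satisfies the test in row $i$. Squares and cubes are taken over the algebraic closure of the coefficient field, and zero counts as both.

For the weights in row $i$, the monomials of $P_i$ have weight $i+1$. Every other monomial of degree at least two and weight at most $i+1$ is excluded by the earlier normal forms. So

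$$g\text{ is at stage }i\quad\Longrightarrow\quad g=P_i(g)+(\text{terms of weight}\ge i+2).\tag{5.1}$$

The next lemma is the usual way to recognize rational double points over an algebraically closed field; cf. [L1, §24].

**Lemma 3.** *A normal surface singularity over $k$ whose formal equation $g\in k[[x,y,z]]$ passes one of the tests is canonical.*

*Proof.* The blow-up of a double point is crepant, by adjunction. We show that the blow-up has finitely many singular points, and that each passes a test in suitable coordinates. Being a hypersurface, it is then normal. By (S1), repeating the process ends in a crepant resolution, which proves the lemma.

If $g$ passes test 1, the exceptional curve is a reduced conic. The blow-up can be singular only at a node of this conic. There its quadratic part restricts on the exceptional plane to a product of two distinct linear forms, so it passes test 1.

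Otherwise $P_1(g)=z^2$. The singular points of the blow-up are then the zeros of $P_2(g)\ne0$ on the exceptional line $z=0$. Move such a zero to $(1:0:0)$ by a linear change of $x,y$. No change is needed for tests 3 and 4. The new equation is $\tilde g=x^{-2}g(x,xy,xz)$. Writing $[M]$ for the coefficient of a monomial $M$ in $g$, we have $[x^3]=0$ and

$$P_1(\tilde g)=z^2+[x^2y]\,xy+[x^2z]\,xz+[x^4]\,x^2.$$

If this is not a square, $\tilde g$ passes test 1. If it is a square, then $[x^2y]=0$ and $P_3(g)=(z+\gamma x^2)^2$, so the test that $g$ passes is 2 or 4. Taking $z+\gamma x^2$ as the new $z$, we may assume $\gamma=0$. Then

$$P_1(\tilde g)=z^2,\qquad P_2(\tilde g)=[xy^2]\,xy^2+[x^3y]\,x^2y+[x^5]\,x^3.$$

A cube with no $y^3$ term is a multiple of $x^3$. So $\tilde g$ passes test 2 unless $[xy^2]=[x^3y]=0$.

In that last case $P_2(g)$ is a cube, so $g$ passes test 4 and $[x^5]\ne0$. Now $\tilde g-z^2$ is divisible by $x$ and contains $xy^3$, while $P_2(\tilde g)=[x^5]\,x^3$. After exchanging $x$ and $y$ and rescaling, $\tilde g$ passes test 4. ∎

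We return to the equation $f\in A[[x,y,z]]$ of the canonical threefold $X$.

**Lemma 4.** *If $f$ is at stage $i$, then $P_i(f)\ne0$.*

*Proof.* For $i=1$ this is Lemma 2, and $P_3(f)$ contains $z^2$ at stage 3. Let $i=2$ or $4$, with weights $(1,m,n)$, and suppose $P_i(f)=0$. By (5.1), the lowest weight in $f$ is $i+2=1+m+n$, and $z^2$ occurs in that weight. Approximating $x,y,z$ to high order, we may assume that they are regular functions on $W$.

Let $\sigma:W'\to W$ be the smooth chart $y=x^my_1$, $z=x^nz_1$ of the weighted blow-up, with exceptional divisor $E=\{x=0\}$. Then

$$K_{W'}=\sigma^*K_W+(m+n)E,\qquad \sigma^*X=X'+(1+m+n)E.$$

The strict transform $X'$ meets $E$, since its equation on $E$ contains $z_1^2$. Adjunction gives $K_{X'}=\sigma^*K_X-E|_{X'}$. Normalizing $X'$ only subtracts the effective conductor divisor. So $X$ has a negative discrepancy, a contradiction. ∎

*End of the proof of (2).* Shrinking $C$ as needed, choose the equation $f$ and the coordinates $x,y,z$ so that $f$ is at the highest possible stage $i\le4$. Let $g$ be the equation of $H$ at $c$. By (4.1) and (5.1),

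$$P_j(g)=P_j(f)(c)\qquad\text{for all }j\le i.$$

In particular $g$ is at stage $i$. By Lemma 3, it suffices to show that for general $(c,\ell)$, the series $g$ passes a test in suitable coordinates.

The tests are open conditions on $P_i$. So if $f$ passes test $i$, then so does $g$.

Suppose that $f$ fails test $i$. By Lemma 4, $i\le3$ and $P_i(f)$ is a nonzero square or cube over $\bar\kappa$. After permuting variables and rescaling over $\kappa$, it equals

$$(z+\alpha x+\beta y)^2,\qquad (y+\alpha x)^3,\qquad\text{or}\qquad (z+\alpha x^2)^2$$

for $i=1,2,3$ respectively, with $\alpha,\beta\in\bar\kappa$. (For $i=2$, a leading coefficient $u$ is removed by passing to $u^{-4}f(ux,uy,u^2z)$, which keeps $P_1=z^2$.)

Taking the expression in parentheses as the new $z$, $y$ or $z$, respectively, raises the stage by one. By maximality of $i$, this expression is not defined over $\kappa$. So we may assume $\alpha\notin\kappa$, after exchanging $x$ and $y$ if necessary when $i=1$. The exponent must then be $p$, since $2\alpha$ or $3\alpha$ is a coefficient of $P_i(f)$. Thus the coefficient $a=\alpha^p\in A$ is not a $p$-th power in $\kappa$, and

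$$a'\ne0.$$

Since $k$ is perfect, we can make this change of coordinates in $g$, using the values of $\alpha$ and $\beta$ at $c$. This brings $g$ to stage $i+1$. The change is homogeneous for the weights of row $i$. So the new $P_{i+1}(g)$ is obtained from the second term of (4.1) by setting the new coordinate equal to zero.

Write $\ell=\lambda x+\mu y+\nu z$. Up to a summand independent of $\ell$, the result is as follows, with coefficients evaluated at $c$.

| $i$ | $p$ | $P_i(f)$ | contribution to $P_{i+1}(g)$ |
|---|---|---|---|
| 1 | 2 | $z^2+ax^2+by^2$ | $\bigl((\lambda+\alpha\nu)x+(\mu+\beta\nu)y\bigr)(a'x^2+b'y^2)$ |
| 2 | 3 | $y^3+ax^3$ | $(\lambda-\alpha\mu)\,a'x^4$ |
| 3 | 2 | $z^2+ax^4$ | $\lambda\,a'x^5$ |

In each case $g$ passes test $i+1$ wherever a certain polynomial in its coefficients is nonzero.

- For $i=1$, a cube in characteristic two satisfies $[x^2y]^2-[x^3][xy^2]=0$. Of these three coefficients, exactly $[x^2y]$ varies with $\mu$.
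- For $i=2$, a square satisfies $[x^2z]^2-4[x^4]=0$. Here $[x^4]$ varies with $\lambda$, and $[x^2z]$ does not.
- For $i=3$, the coefficient $[x^5]$ varies with $\lambda$.

The relevant polynomial is therefore a nonzero element of $A^{1/p}[\lambda,\mu,\nu]$. Its $p$-th power is a nonzero function on $C\times\mathbb A^3$, so it does not vanish at a general $(c,\ell)$. Hence $g$ passes test $i+1$, and $H$ is canonical at $c$. This completes the proof of the Theorem. ∎

## 6. Sharpness

Let $p$ be any prime, and let $\delta$ be a rational number with $1/p<\delta<2/p$. Let $S\subset\mathbb A^{n+1}$ be the cone over the rational normal curve of degree $n$, and put $X=S\times\mathbb A^1_t$. Let $Y\to X$ be the blow-up of the line of vertices. It has a chart with coordinates $(u,s,t)$, in which the coordinates of $S$ are $us^j$ for $0\le j\le n$ and the exceptional divisor is $E=\{u=0\}$.

The closure $D_Y$ of $\{s^p+t=0\}$ is smooth and transversal to $E$. Its image $D\subset X$ is $\mathbb Q$-Cartier, because $nD=\operatorname{div}\bigl(u^p(s^p+t)^n\bigr)$. On a fibre of $E\to\mathbb A^1$, the divisors $K_Y$, $E$ and $D_Y$ have degrees $n-2$, $-n$ and $p$. So the pullback of $K_X+\delta D$ is $K_Y+bE+\delta D_Y$, where

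$$b=1-\frac{2-p\delta}{n}<1.$$

Thus $(X,\delta D)$ is klt.

A general hyperplane pulls back to $t=t_0+u\varphi(s)$ with $\varphi$ a polynomial. This is a smooth surface with coordinates $u$ and $v=s+t_0^{1/p}$, on which the boundary is

$$b\,\{u=0\}+\delta\,\{v^p+u\varphi=0\}.$$

The blow-up with weights $(p,1)$ in $(u,v)$ has log discrepancy

$$1+p-pb-p\delta=1-p\delta+\frac{p(2-p\delta)}{n},$$

which is negative for large $n$. So the general hyperplane section is not even log canonical.

Hence $2/p$ cannot be replaced by a smaller number in (3). The choices $(p,\delta)=(2,\tfrac23)$ and $(3,\tfrac12)$ show that the statement for standard coefficients fails in characteristics two and three.
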